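# A disorder-free nearest-neighbour model for the spin-glass order parameter of the two-dimensional $\pm J$ Ising model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spin overlap of the two-dimensional $\pm J$ Ising model is shown to have exactly the distribution of the total spin of a classical model without quenched disorder. That model has positive weights, nearest-neighbour interactions and four auxiliary real variables per site. The identity holds for every size, every positive temperature and every bond concentration $0<p<1$. It removes the ratio of partition functions from the method of Kitatani and Sinada, so that a bond update takes a bounded number of operations instead of a transfer matrix calculation. Auxiliary variables with finitely many states cannot achieve this. For $p=1/2$ we prove that spin-glass order is absent whenever the auxiliary field stays bounded in probability. We also prove that the field does stay bounded whenever spin-glass correlations decay exponentially. We do not prove that $T_{\rm c}=0$, and we give no bound on the relaxation time of the new dynamics.

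## 1. Introduction

The two-dimensional $\pm J$ Ising model is one of the simplest spin glasses [1]. Most simulations indicate that its critical temperature is zero [2–4], although a finite-temperature transition has also been proposed [5]. We know of no proof of either statement. The question is usually studied through the moments of the overlap between two replicas. These are hard to handle because the thermal weight of each bond sample is divided by its partition function before the configurational average is taken.

Kitatani and Sinada [6] used a gauge identity of Kitatani [7] to rewrite the overlap moments as moments of the total spin under a modified bond distribution. That distribution contains a ratio of partition functions. Each bond flip therefore needed a transfer matrix calculation on the whole lattice, and their data reached $L=23$. Related distributions have since been studied by Nishimori [8], and sampled with tensor networks up to $L=256$ by Oshima *et al* [9]. For a given planar sample, the Pfaffian method of Thomas and Middleton produces equilibrium configurations in $O(L^3)$ arithmetic operations [10]. All these sampling methods perform a global calculation for each bond sample.

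Several approaches aim to replace the quenched system by an ordinary statistical model. Morita's equilibrium ensemble [11] needs a disorder potential of unbounded range, which in many examples is not even summable [12]. The supersymmetric formulation of Gruzberg, Read and Ludwig [13] is exact and local, but it contains fermions and does not define a probability distribution. A recent exact mapping to the pure Ising model [14] applies to correlated bonds, whose distribution is chosen to cancel the partition function.

Here we give a representation of the independent-bond model that is exact, local and positive. To our knowledge it is the first with all three properties. The bond distribution of [6] is one of its marginals.

The ingredients are known. The square of a planar Ising partition function is a determinant [15]. Cancelling a determinant by a bosonic Gaussian integral is standard in lattice gauge theory [16, 17] and is also the idea behind [13]. Our observation is that the two replicas needed for the overlap are normalized by exactly one real field with a positive action. The replicas themselves can then remain Ising spins.

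Section 2 states the identity and the resulting Monte Carlo method. Section 3 relates the size of the auxiliary field to the spin-glass transition. The derivations are in the appendices. No numerical data are reported.

## 2. A local calculation method for the spin-glass order parameter

Take an $L\times L$ square lattice with free boundaries, $N=L^2$ sites and $N_{\rm B}$ bonds. The Hamiltonian is

$$
{\cal H}=-\sum_{(ij)}\tau_{ij}S_iS_j , \tag{1}
$$

where $S_i=\pm1$. The $\tau_{ij}$ are independent, equal to $+1$ with probability $p$ and to $-1$ otherwise. For $T>0$ and $0<p<1$ we put

$$
K=1/T,\qquad t=\tanh K,\qquad {\rm e}^{2K_p}=\frac{p}{1-p}. \tag{2}
$$

We write $Z(K,\tau)$ for the partition function, $\langle\cdots\rangle$ for the thermal average and $[\cdots]_p$ for the configurational average. The overlap of two replicas and the total spin are

$$
Q=\sum_iS_i^\alpha S_i^\beta ,\qquad M=\sum_iS_i . \tag{3}
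$$

The identity used in [6] is $[\langle Q^{2n}\rangle]_p=\sum_\tau P_2(\tau)\langle M^{2n}\rangle$, with

$$
P_2(\tau)=\frac{\exp(K\sum_{(ij)}\tau_{ij})}{(2\cosh K_p)^{N_{\rm B}}}\,\frac{Z(K_p,\tau)}{Z(K,\tau)} . \tag{4}
$$

Our aim is to eliminate the last factor.

Give each site $i$ two Ising spins $S_i,\sigma_i$, and one real variable $\phi_{ij}$ for each neighbour $j$. The variables $\phi_{ij}$ and $\phi_{ji}$ are distinct. We denote by $\phi_i$ the vector of the at most four variables at $i$.

For a two-step path $i\to j\to k$ with $k\ne i$, let $s_{ijk}=-1$ if one step points west and the other points south. Let $s_{ijk}=+1$ in every other case. Define

$$
\psi_{ij}=\sum_{k\ne i}s_{ijk}\phi_{jk},\qquad
V_j=\frac12\sum_i\left(\phi_{ji}^2+t^2\psi_{ij}^2\right), \tag{5}
$$

where both sums run over neighbours of $j$, and

$$
X_{ij}=K+KS_iS_j+K_p\sigma_i\sigma_j+t\,(\phi_{ij}\psi_{ij}+\phi_{ji}\psi_{ji}). \tag{6}
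$$

Since $\psi_{ij}$ is a linear function of $\phi_j$, the term $V_j$ is a positive definite quadratic form in $\phi_j$ alone. Likewise $X_{ij}$ involves only the sites $i$ and $j$. The new model has the weight

$$
W(S,\sigma,\phi)=\frac1{\cal Z}\prod_i{\rm e}^{-V_i}\prod_{(ij)}\cosh X_{ij},
\qquad {\cal Z}=4^N\left(2\pi\cosh^2K\cosh K_p\right)^{N_{\rm B}} . \tag{7}
$$

This weight is strictly positive and contains no random parameter. Its interactions are translation invariant away from the boundary.

Our main result, proved in appendix A, is the following. *The weight $W$ is a normalized probability density. If $\{\cdots\}_W$ denotes its average, then for every function $F$ of $N$ Ising variables*

$$
\left[\left\langle F(S^\alpha_1S^\beta_1,\dots,S^\alpha_NS^\beta_N)\right\rangle\right]_p=\{F(S_1,\dots,S_N)\}_W . \tag{8}
$$

In particular $[\langle Q^{2n}\rangle]_p=\{M^{2n}\}_W$ for all $n$. The spin-glass susceptibility and the Binder parameter become

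$$
\chi_{\rm SG}=\frac{\{M^2\}_W}{N},\qquad g_L=\frac12\left(3-\frac{\{M^4\}_W}{\{M^2\}_W^2}\right). \tag{9}
$$

At $p=1/2$ the spins $\sigma_i$ decouple, leaving one Ising spin and one vector $\phi_i$ per site.

The proof applies to any finite simple planar graph, with the signs $s_{ijk}$ given by the general rule in appendix A. It therefore covers the lattice of [6], which is skew in one direction and free in the other. It does not cover the torus or three dimensions.

For a simulation it is convenient to restore the bonds as ordinary dynamical variables:

$$
W'(\tau,S,\sigma,\phi)=\frac{1}{2^{N_{\rm B}}{\cal Z}}\exp\Big(\sum_{(ij)}\tau_{ij}X_{ij}-\sum_iV_i\Big). \tag{10}
$$

Summing over $\tau$ gives $W$. Summing and integrating over all the other variables gives exactly $P_2(\tau)$. The procedure is as follows.

1) Choose any initial values of $\tau$, $S$, $\sigma$ and $\phi$.
2) Set each $\tau_{ij}$ to $\pm1$ with probability ${\rm e}^{\pm X_{ij}}/(2\cosh X_{ij})$.
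3) Update each $S_i$ by the heat-bath rule in the field $K\sum_j\tau_{ij}S_j$, and each $\sigma_i$ in the field $K_p\sum_j\tau_{ij}\sigma_j$.
4) Draw each $\phi_i$ in turn from its conditional distribution. This is a Gaussian whose covariance is fixed by $V_i$ and whose mean is linear in the neighbouring vectors $\phi_j$.
5) Record $M^{2n}$ and return to step 2).

Every update leaves $W'$ invariant, and a full sweep has an everywhere positive transition density. The time average of $M^{2n}$ therefore converges almost surely to $[\langle Q^{2n}\rangle]_p$ [18].

We next compare costs, counting arithmetic operations, elementary functions and random variates as single operations. A bond update in [6] uses a transfer matrix acting on about $2^L$ states. Here every update takes $O(1)$ operations, and a full sweep takes $O(N)$ operations and memory, at any temperature. No partition function, determinant or global linear system is evaluated, and nothing is truncated.

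This comparison concerns the cost of a sweep. Successive sweeps are correlated, possibly strongly at low temperature. We do not claim that an independent sample is obtained faster than by the method of [10].

It is natural to ask whether discrete spins could replace the real field. *At $p=1/2$ and any $T>0$, no nearest-neighbour model with a fixed finite number of auxiliary states per site reproduces the joint distribution of $(\tau,S)$ on all rectangles.* This fails already on two-leg ladders, as shown in appendix B.

## 3. The auxiliary field and the spin-glass phase transition

In this section $p=1/2$. The field $\phi$ was introduced only to normalize the replicas, but its size at a single site carries information on the transition. We say that the field is *tight* at temperature $T$ if

$$
\lim_{R\to\infty}\ \limsup_{L\to\infty}\ \frac1N\sum_j{\rm Prob}_W(|\phi_j|>R)=0 . \tag{11}
$$

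The following two statements hold at every $T>0$. They are proved in appendix C.

*(a) If the field is tight, there is no spin-glass order:*

$$
\lim_{L\to\infty}\frac{[\langle Q^{2n}\rangle]_{1/2}}{N^{2n}}=0\qquad(n=1,2,\dots). \tag{12}
$$

*(b) Suppose that there are constants $C_0$ and $\xi$ such that, for all $L$, $i$ and $j$,*

$$
[\langle S_iS_j\rangle^2]_{1/2}\le C_0\,{\rm e}^{-|i-j|/\xi}. \tag{13}
$$

*Then $\{|\phi_j|^\epsilon\}_W$ is bounded uniformly in $L$ and $j$ for some $\epsilon>0$. In particular the field is tight.*

Here $|i-j|$ is the lattice ($\ell^1$) distance. Condition (13) is the usual description of the paramagnetic phase. It holds at least for $T>2/\ln(1+\sqrt2)$, by comparison with the pure ferromagnet. Statement (b) applies wherever (13) holds, including below that temperature.

Kitatani and Sinada found that their data for $g_L$ and $\chi_{\rm SG}$ were compatible with any $T_{\rm c}$ between $0$ and $0.3$, depending on the corrections to scaling [6]. Statements (a) and (b) give a criterion that involves no scaling form. If the model is ordered below $T\simeq0.3$, a finite part of the one-site distribution of $\phi$ must escape to infinity there. If (13) holds at all $T>0$, no such escape occurs.

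Statement (b) also bears on the method. In equilibrium, step 2) reverses a given bond with probability $\{1/(2\cosh^2X_{ij})\}_W$, and

$$
|X_{ij}|\le2K+2\sqrt3\,|\phi_i||\phi_j| .
$$

Under (13) this probability is bounded below independently of $L$. The mean number of bonds reversed in one $O(N)$ sweep is then proportional to $N$.

## 4. Conclusions

The whole overlap field of the planar $\pm J$ Ising model is the spin field of the nearest-neighbour model (7), which has positive weights and no quenched variables. This strengthens the identity used by Kitatani and Sinada. Their nonlocal bond distribution is a marginal of a local one, and it can be simulated without any transfer matrix. The price is a continuous auxiliary field, which cannot be replaced by one with finitely many states.

For symmetric bonds, exponential decay of spin-glass correlations implies tightness of this field, and tightness implies that the order parameter vanishes. A proof of tightness at all $T>0$ would therefore establish $T_{\rm c}=0$. We have not obtained such a proof. The relaxation time of the local dynamics also remains to be determined.

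## Appendix A

This appendix derives equation (8).

We use the Kac–Ward formula [15], in the version proved in [19]. Let a finite graph be drawn in the plane with straight edges of weights $x_e$. Edges may cross, but no vertex lies inside an edge. Suppose that a directed edge $e'$ starts where $e$ ends and is not the reverse of $e$. Put $\Lambda_{ee'}=x_e{\rm e}^{{\rm i}\theta(e,e')/2}$, where $\theta\in(-\pi,\pi)$ is the turning angle. All other entries are zero. Then

$$
\det(1-\Lambda)=\Big(\sum_{E}(-1)^{c(E)}\prod_{e\in E}x_e\Big)^2 . \tag{A1}
$$

The sum is over edge sets with even degree at every vertex, and $c(E)$ is the number of crossing pairs in $E$. This is a polynomial identity, so the weights may have either sign.

The matrix can be made real. Let $a_e\in(-\pi,\pi]$ be the direction of $e$. Set $s(e,e')=+1$ if $|a_{e'}-a_e|<\pi$, and $s(e,e')=-1$ otherwise. Then

$$
{\rm e}^{{\rm i}\theta(e,e')/2}={\rm e}^{-{\rm i}a_e/2}\,s(e,e')\,{\rm e}^{{\rm i}a_{e'}/2}. \tag{A2}
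$$

Thus $\Lambda$ is similar to the matrix with entries $x_es(e,e')$. On the square lattice $s=-1$ only for turns between west ($a=\pi$) and south ($a=-\pi/2$). This is the rule of section 2.

Take $x_{ij}=t\tau_{ij}$. The real form of $1-\Lambda$ is the $2N_{\rm B}\times2N_{\rm B}$ matrix $A(\tau)$ defined by

$$
(A\phi)_{ij}=\phi_{ij}-t\tau_{ij}\psi_{ij}. \tag{A3}
$$

There are no crossings, so (A1) and the high-temperature expansion give

$$
\det A=\left(\frac{Z(K,\tau)}{2^N\cosh^{N_{\rm B}}K}\right)^2>0 . \tag{A4}
$$

Because $\tau_{ij}^2=1$,

$$
\tfrac12|A\phi|^2=\sum_iV_i-t\sum_{(ij)}\tau_{ij}(\phi_{ij}\psi_{ij}+\phi_{ji}\psi_{ji}). \tag{A5}
$$

The exponent in (10) is therefore

$$
\sum_{(ij)}\tau_{ij}(K+KS_iS_j+K_p\sigma_i\sigma_j)-\tfrac12|A\phi|^2 . \tag{A6}
$$

Given $\tau$, the variables $S$, $\sigma$ and $\phi$ are independent, and $S$ has the thermal distribution at temperature $T$. The Gaussian integral is

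$$
\int{\rm d}\phi\;{\rm e}^{-|A\phi|^2/2}=\frac{(2\pi)^{N_{\rm B}}}{\det A}
=\frac{4^N(2\pi\cosh^2K)^{N_{\rm B}}}{Z(K,\tau)^2}. \tag{A7}
$$

The sums over $S$ and $\sigma$ give $Z(K,\tau)Z(K_p,\tau)$. Hence the marginal of $W'$ on the bonds is (4).

The last step is the gauge argument of [7]. By (A7),

$$
\{F(S)\}_W=\sum_{\tau,\sigma,S}
\frac{\exp\big(\sum_{(ij)}\tau_{ij}(K+KS_iS_j+K_p\sigma_i\sigma_j)\big)}{(2\cosh K_p)^{N_{\rm B}}Z(K,\tau)^2}\,F(S). \tag{A8}
$$

For fixed $\sigma$, substitute $\tau_{ij}\to\tau_{ij}\sigma_i\sigma_j$ and $S_i\to S_i\sigma_i$. The partition function is unchanged, and we obtain

$$
\{F(S)\}_W=\sum_\tau\frac{{\rm e}^{K_p\sum\tau_{ij}}}{(2\cosh K_p)^{N_{\rm B}}}
\sum_{\sigma,S}\frac{{\rm e}^{K\sum\tau_{ij}\sigma_i\sigma_j}\,{\rm e}^{K\sum\tau_{ij}S_iS_j}}{Z(K,\tau)^2}\,F(\sigma_1S_1,\dots,\sigma_NS_N). \tag{A9}
$$

This is the left-hand side of (8). The choice $F=1$ proves the normalization. The same substitution shows that a gauge-invariant function of $\tau$ has the same distribution under $P_2$ as for independent bonds.

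## Appendix B

This appendix proves the last statement of section 2.

Suppose that, on the ladder with $2m+1$ rungs, the distribution of $(\tau,S)$ is proportional to

$$
\sum_{\omega}\prod_{(ij)}w_{ij}(\tau_{ij},S_i,S_j,\omega_i,\omega_j), \tag{B1}
$$

where each $\omega_i$ takes $D$ values. The functions $w_{ij}$ are arbitrary and may depend on $m$.

Fix all $S_i=+1$. Let $\tau_{\rm l}$ consist of the middle rung and the bonds to its left, and let $\tau_{\rm r}$ consist of the remaining bonds. The two groups share only two sites. As a matrix indexed by $(\tau_{\rm l},\tau_{\rm r})$, expression (B1) therefore has rank at most $D^2$.

The true distribution at $S_i=+1$ is proportional to ${\rm e}^{2K\sum\tau_{ij}}Z^{-2}$. Moreover

$$
Z=\tfrac14Z_{\rm l}Z_{\rm r}(1+xy). \tag{B2}
$$

Here $Z_{\rm l}$ and $Z_{\rm r}$ are the partition functions of the two parts. The numbers $x$ and $y$ are the correlations of the two middle spins in the left and right parts separately. It follows that the matrix $(1+xy)^{-2}$ has rank at most $D^2$.

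Make all rungs and the lower leg ferromagnetic, and vary the signs on the upper leg. Adding one plaquette to a ladder changes the correlation across its last rung according to

$$
x_0=t,\qquad x_{k+1}=f(\pm x_k),\qquad f(x)=\frac{t+t^2x}{1+t^3x}. \tag{B3}
$$

On $[-1,1]$ the function $f$ is strictly increasing, with values in $(0,1)$. Hence $x_k$ takes $2^k$ distinct positive values. Since $x=x_m$ and $y=\pm t^2x_{m-1}$, we can choose $r=2^{m-1}$ distinct positive values $x^{(a)}$ and $r$ distinct positive values $y^{(b)}$.

Now write

$$
(1+xy)^{-2}=x^{-2}\int_0^\infty u\,{\rm e}^{-u/x}{\rm e}^{-uy}\,{\rm d}u .
$$

By the Cauchy–Binet formula, $\det\big((1+x^{(a)}y^{(b)})^{-2}\big)$ is a positive multiple of

$$
\int_{0<u_1<\dots<u_r}\det\big({\rm e}^{-u_c/x^{(a)}}\big)\det\big({\rm e}^{-u_cy^{(b)}}\big)\prod_cu_c\,{\rm d}u_c . \tag{B4}
$$

A nontrivial combination of $r$ distinct real exponentials has at most $r-1$ real zeros. So neither determinant vanishes on the connected domain of integration, and (B4) is nonzero. Thus $D^2\ge2^{m-1}$, which is impossible for fixed $D$ and large $m$.

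## Appendix C

This appendix proves statements (a) and (b). Throughout, $p=1/2$. The positive constants $c,C$ may change from line to line and do not depend on $L$ or on the sites.

### C.1. The variance of the field

Put $G=A^{-1}$. By (A6), given $\tau$ we have $\phi=G\eta$, where $\eta$ is a standard Gaussian vector. The conditional mean of $|\phi_j|^2$ is

$$
v_j(\tau)=\sum_{e\ {\rm leaving}\ j}\ \sum_fG_{ef}^2 . \tag{C1}
$$

A gauge transformation conjugates $A$ by a diagonal matrix of signs, so $v_j$ is gauge invariant. We may therefore study it for independent bonds.

Some component of $\phi_j$ has variance at least $v_j/4$. Hence $|\phi_j|^2\ge v_j/4$ with conditional probability greater than $0.3$, and (11) implies the same tightness for $v_j$. In the other direction, Jensen's inequality gives $\{|\phi_j|^\epsilon\}_W\le[v_j^{\epsilon/2}]$ for $0<\epsilon\le2$.

We now express $v_j$ through the order–disorder correlations of Kadanoff and Ceva [20]. The connection is known [21], and we derive the form that we need.

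Let $i\ne j$. Let $a$ and $b$ be plaquettes of the infinite lattice having $i$ and $j$, respectively, as a corner. Join their centres by a shortest dual path, and let $\gamma$ be the set of bonds it crosses. Then $|\gamma|\le|i-j|+2$. Write $\tau^\gamma$ for the sample with these bonds reversed, and define

$$
D_\gamma=\exp\Big(-2K\sum_{(kl)\in\gamma}\tau_{kl}S_kS_l\Big),\qquad
\rho=\langle D_\gamma\rangle=\frac{Z(K,\tau^\gamma)}{Z(K,\tau)}, \tag{C2}
$$

$$
h^{ab}_{ij}=\langle S_iS_jD_\gamma\rangle=\rho\,\langle S_iS_j\rangle_{\tau^\gamma}. \tag{C3}
$$

Changing the dual path amounts to a gauge transformation, so $\rho$ depends only on $a$ and $b$. Moving either plaquette by one step changes $\ln\rho$ by at most $2K$. Also $|h^{ab}_{ij}|\le{\rm e}^{2K|\gamma|}$.

We claim that

$$
c\sum_{i\ne j}\sum_{a,b}(h^{ab}_{ij})^2\ \le\ v_j\ \le\ C+C\sum_{i\ne j}\sum_{a,b}(h^{ab}_{ij})^2 . \tag{C4}
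$$

To prove this, add to the lattice a polygonal line that runs from $i$ to the centre of $a$, along the dual path to the centre of $b$, and then to $j$. Give its first segment weight $z$ and its other segments weight $1$. An even edge set contains all of the line or none of it. In the first case the crossing sign in (A1) reverses the bonds of $\gamma$. By the high-temperature expansion, the new determinant is

$$
(1+zh^{ab}_{ij})^2\det A . \tag{C5}
$$

We compute the same determinant by eliminating the directed segments of the line. They form two chains with no closed walk, so the result is $\det(A-zU-zU')$. The matrix $U$ describes one passage from $i$ to $j$, and $U'$ describes the reverse passage. The nonzero entries of $U$ are

$$
U_{fe}=\pm\,x_f\,s(f,{\rm first})\,s({\rm last},e),\qquad f\ {\rm entering}\ i,\quad e\ {\rm leaving}\ j .
$$

Here "first" and "last" are the end segments of the line, and the sign in front does not depend on $e$ or $f$.

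For small $t$, the traces ${\rm Tr}\,GU$ and ${\rm Tr}\,GU'$ are sums over closed walks that use the line once. Reversing a closed walk conjugates its phase, which is $\pm1$, so the two traces agree. They are rational in $t$, so they agree for all $0<t<1$. Comparing the terms linear in $z$ with (C5) gives

$$
h^{ab}_{ij}=\pm\sum_{e\ {\rm leaving}\ j}\ \sum_{f\ {\rm entering}\ i}s({\rm last},e)\,G_{ef}\,x_f\,s(f,{\rm first}). \tag{C6}
$$

When $a$ moves across one bond at $i$, the vector $(s(f,{\rm first}))_f$ changes, up to an overall sign, only in the entry for that bond. The four vectors obtained in this way therefore span the whole space. The same holds at $j$.

Consequently the sixteen numbers $h^{ab}_{ij}$ are the image of the block $(G_{ef}x_f)$ under an injective linear map. Only finitely many such maps occur, and $|x_f|=t$. The squared norm of the block of $G$ is thus comparable to $\sum_{a,b}(h^{ab}_{ij})^2$.

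It remains to bound the block with $i=j$. By $AG=1$, each of its entries is a sum of at most three terms $\pm tG_{e'f}$, where $e'$ leaves a neighbour of $j$ and $f$ enters $j$. These terms are bounded by the previous paragraph, since $|\gamma|\le3$ for neighbouring sites. This proves (C4).

### C.2. Proof of statement (a)

The idea is that order makes the spin correlation in (C3) nonzero, while symmetric bonds prevent $\rho$ from being typically small. The symmetry of $\ln\rho$ is well known; see, for example, [22]. To combine the two facts we pass to a limiting distribution of Gibbs states, as introduced by Aizenman and Wehr [23].

Assume (11). Suppose that $[\langle Q^2\rangle]/N^2\ge q>0$ along a sequence of sizes. We shall derive a contradiction.

Place the origin at a uniformly chosen site. Extend the bonds, and the thermal distribution $\mu$, to the whole plane by independent fair signs. The pair $(\tau,\mu)$ lies in a compact metric space, so its distribution converges along a subsequence to a limit $\mathbb P$. This limit is translation invariant, because the fraction of sites near the boundary tends to zero.

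For a finite bond set $\gamma$, consider the map

$$
(\tau,\mu)\ \mapsto\ (\tau^\gamma,\mu^\gamma),\qquad \mu^\gamma=\frac{D_\gamma\,\mu}{\mu(D_\gamma)} . \tag{C7}
$$

It is continuous, and it preserves the finite-size distribution whenever $\gamma$ lies inside the lattice. Hence it preserves $\mathbb P$.

For each pair of sites choose their upper right plaquettes, and choose the dual path by a translation-invariant rule. Define $\rho_{ij}=\mu(D_\gamma)$ and $h_{ij}=\mu(S_iS_jD_\gamma)$. These are continuous functions of $(\tau,\mu)$, so the bound of $2K$ per step on changes of $\ln\rho$ holds in the limit. Under (C7), with the same $\gamma$,

$$
\rho_{ij}\mapsto1/\rho_{ij},\qquad h_{ij}\mapsto\mu(S_iS_j)/\rho_{ij}. \tag{C8}
$$

By (C4) and the tightness of $v_j$, the probability $\mathbb P(\sum_{0<|i|\le r}h_{i0}^2>R)$ tends to zero as $R\to\infty$, uniformly in $r$. So $\sum_{i\ne0}h_{i0}^2$ is finite almost surely. By translation invariance, for every $\delta>0$,

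$$
\mathbb P(|h_{ij}|\ge\delta)\to0\qquad{\rm as}\ |i-j|\to\infty . \tag{C9}
$$

Next draw two replicas from $\mu$. Let $q_B$ be the mean of $S^\alpha_iS^\beta_i$ over an $\ell\times\ell$ box $B$ with a corner at the origin. By the ergodic theorem, $q_B$ converges almost surely and in mean to a translation-invariant limit $q_\infty$ as $\ell\to\infty$. Put

$$
{\cal Q}=(\mu\otimes\mu)(q_\infty^2).
$$

On a finite lattice, $Q/N$ is the average of the translates of $q_B$, up to an error $O(\ell/L)$. Jensen's inequality then shows that the limiting mean of $q_B^2$ is at least $q$, for every $\ell$. Hence the mean of ${\cal Q}$ is at least $q$. Since ${\cal Q}\le1$, we have $\mathbb P({\cal Q}>0)\ge q$.

The measures $\mu$ and $\mu^\gamma$ have the same null sets. The event ${\cal Q}>0$ is therefore invariant under (C7). The first relation in (C8) now gives, for every $j$,

$$
\mathbb P({\cal Q}>0,\ \rho_{0j}\le1)\ge q/2 . \tag{C10}
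$$

Choose $\delta>0$ such that $\mathbb P(0<{\cal Q}<2\delta^2)\le q/8$. Observe that

$$
\ell^{-4}\sum_{i\in B}\ \sum_{k\in B+j}\mu(S_iS_k)^2=(\mu\otimes\mu)(q_B\,q_{B+j}). \tag{C11}
$$

The mean absolute difference between (C11) and ${\cal Q}$ is at most twice the mean of $|q_B-q_\infty|$, uniformly in $j$. Fix $\ell$ so large that this difference exceeds $\delta^2$ with probability at most $q/8$.

With probability at least $q/4$ we then have both $\rho_{0j}\le1$ and $|\mu(S_iS_k)|\ge\delta$ for some $i\in B$, $k\in B+j$. For that pair, $\rho_{ik}\le{\rm e}^{8K\ell}\rho_{0j}\le{\rm e}^{8K\ell}$. By the second relation in (C8), the ratio $\mu(S_iS_k)/\rho_{ik}$ has the same distribution as $h_{ik}$. Therefore

$$
\frac q4\le\sum_{i\in B}\ \sum_{k\in B+j}\mathbb P\big(|h_{ik}|\ge\delta\,{\rm e}^{-8K\ell}\big). \tag{C12}
$$

The numbers $\delta$ and $\ell$ do not depend on $j$, so by (C9) the right-hand side tends to zero as $|j|\to\infty$. This contradiction proves (12) for $n=1$. The other moments follow from $|Q|\le N$.

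### C.3. Proof of statement (b)

Let $d=|i-j|\ge1$, so that $|\gamma|\le3d$. Fix the bonds outside $\gamma$. The function $\ln\rho$ changes sign when all bonds of $\gamma$ are reversed, so its mean is zero. It changes by at most $4K$ when one of them is reversed. The bounded differences inequality [24] gives, for $u>0$,

$$
{\rm Prob}(\ln\rho\ge u)\le\exp\left(-\frac{u^2}{24K^2d}\right). \tag{C13}
$$

The sample $\tau^\gamma$ has the same distribution as $\tau$. By (13) and Markov's inequality,

$$
{\rm Prob}\big(|\langle S_iS_j\rangle_{\tau^\gamma}|>{\rm e}^{-d/(4\xi)}\big)\le C_0\,{\rm e}^{-d/(2\xi)} .
$$

Taking $u=d/(8\xi)$ and using (C3), we find

$$
{\rm Prob}\big(|h^{ab}_{ij}|>{\rm e}^{-d/(8\xi)}\big)\le C{\rm e}^{-cd}. \tag{C14}
$$

Sum this bound over $a$, $b$ and all $i$ with $d>r$. Outside an event of probability $C{\rm e}^{-cr}$, these sites contribute a bounded amount to (C4). The sites with $d\le r$ always contribute at most $Cr^2{\rm e}^{4Kr}$. Hence, for all $r\ge1$,

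$$
{\rm Prob}\big(v_j>C{\rm e}^{(4K+1)r}\big)\le C{\rm e}^{-cr}. \tag{C15}
$$

It follows that $[v_j^{\epsilon/2}]$ is bounded uniformly in $L$ and $j$ whenever $0<\epsilon<\min\{2,\,2c/(4K+1)\}$. By section C.1, the same is true of $\{|\phi_j|^\epsilon\}_W$.
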